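# Squares of general apolar ideals and elementary Gorenstein components of Hilbert schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iarrobino and Kanev conjectured that the apolar algebra of a general form of odd degree $d$ in $n$ variables has small tangent space, outside a short list of pairs $(n,d)$. The case $d=3$ was known. We prove the conjecture for all $n\ge5$, and for $n=4$, $d\ge35$. Ten pairs remain, and we reduce them to the single pair $(4,15)$. In particular, there are Gorenstein algebras of embedding dimension four with trivial negative tangents, which answers a question of Satriano and Staal.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $0$ and let $S=k[x_1,\dots,x_n]$. A *form of degree $d$* is a functional $F\in S_d^*$. Put $g\circ F=F(g\,\cdot)$, $\mathfrak a=\operatorname{Ann}(F)$ and $A=S/\mathfrak a$. The tangent space to the Hilbert scheme at $A$ is $\operatorname{Hom}(\mathfrak a,A)$, and its degree $j$ part is dual to $(\mathfrak a/\mathfrak a^2)_{d-j}$. A general $F$ of odd degree has *small tangent space* if
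$$\dim(S/\mathfrak a^2)_{d+1}=n,\qquad (S/\mathfrak a^2)_{d+2}=0 .$$
Equivalently, the only tangents of negative degree are the translations: $A$ has *trivial negative tangents* [J1].

**Conjecture** (Iarrobino–Kanev [IK, Conjecture 6.30]). A general form of odd degree $d$ has small tangent space in each of these cases:

- $n=4$ and $d\ge15$;
- $n=5$ and $d\ge5$;
- $n\ge6$, $d\ge3$ and $(n,d)\neq(7,3)$.

**Previous results.** The case $(6,3)$ goes back to Iarrobino and Emsalem [IE], and further cubic cases were computed in [IK]. Szafarczyk [Sz] proved the conjecture for $d=3$, and notes that for $d>3$ "essentially nothing is known".

In four variables, Jelisiejew [J1] found infinitely many elementary components, that is, components whose schemes are supported at one point. His algebras are not Gorenstein. Whether a Gorenstein algebra in four variables can have trivial negative tangents is asked in [SS, Question 1.7] and listed as open in [Os]. The 2026 version of the survey [J2] records a single known nonsmoothable component of the Gorenstein locus of $\operatorname{Hilb}(\mathbb A^4)$.

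**Theorem.** *A general form of odd degree $d$ in $n$ variables has small tangent space if*

1. *$n\ge5$ and $d\ge5$, or*
2. *$n=4$ and $d\ge35$.*

*For $n=4$ and $d\ge15$, the statement for $d$ implies the statement for $d+2$.*

**Corollary.** *In cases 1 and 2, write $d=2s+1$ and $\ell=2\binom{n+s}{n}$. Then $A$ is a smooth point of an elementary component of $\operatorname{Hilb}_\ell(\mathbb A^n)$ of dimension $\binom{n+d}{n}-\ell+n$. Hence for every $n\ge4$ the Gorenstein locus of $\operatorname{Hilb}(\mathbb A^n)$ has infinitely many generically smooth elementary components, and the question of [SS] has a positive answer.*

I do not prove the ten cases $n=4$, $15\le d\le33$. By the Theorem, the whole conjecture is now equivalent to the case $(4,15)$, which says that a certain $969\times1035$ matrix has generic rank $965$.

**Method.** El Khoury and Kustin [EK] resolve the apolar algebra of a general form $\Phi$ of *even* degree. They split off a variable $x$, lift $\Phi$ to a form $\widetilde\Phi$ with $x\circ\widetilde\Phi=\Phi$, and write the generators using the inverse of the catalecticant of $\Phi$. Modulo $x$, the result does not depend on $\Phi$.

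A form $F$ of odd degree is a lift of $x\circ F$, and their formula then gives the lowest-degree generators of $\operatorname{Ann}(F)$. We send the free parameters of the lift to infinity. This separates the problem into one of lower degree and one on a hyperplane, as in Hirschowitz's *méthode d'Horace*, and an explicit equation couples the two.

## 2. Preliminaries

We use semicontinuity throughout. In an irreducible family of linear systems, the general solution space has the smallest dimension. Likewise, the product of two subspaces can only lose dimension in a limit.

Let $d=2s+1$. Call $F$ *compressed* if $\mathfrak a_s=0$; general forms are compressed [Ia]. For such $F$ put
$$I=I(F)=\mathfrak a_{s+1},\qquad T(F)=\{G\in S_{2s+2}^*: G(I^2)=0\}.$$
Let $t(n,s)$ be the dimension of $T(F)$ for general $F$. For $G\in T(F)$ and $f\in I$, the functional $f\circ G$ kills $I$. So there is a unique linear map $\varphi_G:I\to S_s$ with
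$$G(fh)=F(\varphi_G(f)h)\qquad(h\in S_{s+1}).$$

The *trivial* elements $F^v=F(\partial_v\,\cdot)$, $v\in k^n$, lie in $T(F)$ and have $\varphi=\partial_v$. If forms are viewed as polynomials on which $S$ acts by differentiation, then $F^v$ is the product $vF$. Hence $t(n,s)\ge n$.

**Lemma 2.1.** *If $n\ge3$, $s\ge1$ and $t(n,s)=n$, then a general $F$ has small tangent space.*

*Proof.* Let $G\in S_{d+2}^*$ kill $S_1I^2$. As a polynomial, $G$ has all its first partials divisible by $F$. By Euler's formula $G=QF$ with $\deg Q=2$, and so $F$ divides every $Q\,\partial_iF$. Since $F$ is irreducible of degree at least $3$, we get $Q=0$. ∎

Points of projective space are represented by vectors. Let $I_p=\{f\in I:f(p)=0\}$. For a finite set $\Gamma$, let $\mathfrak c_\Gamma$ be its ideal, and put
$$T_\Gamma(F)=\{G\in T(F):\varphi_G(f)(p)=0\text{ for all }p\in\Gamma,\ f\in I_p\}.$$
Let $\operatorname{Rel}(F)=\ker(S_s\otimes I\to S_{2s+1})$, and define
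$$\rho_\Gamma:\operatorname{Rel}(F)\to\bigoplus_{p\in\Gamma}I_p,\qquad \sum_j g_j\otimes f_j\mapsto\Big(\sum_j g_j(p)f_j\Big)_p .$$

By self-duality of the minimal resolution, $\mathfrak a$ is generated in degrees $s+1$ and $s+2$. In §4 and Lemma 5.1 we show that, for $n\ge3$ and $s\ge1$, a general $F$ satisfies
$$I\cdot S_s=\ker F. \tag{A}$$

**Lemma 2.2.** *Suppose $s\ge1$ and (A) holds.*

1. *$I\,S_{s+1}=S_{2s+2}$. Hence $I$ has no base points, and $G\mapsto\varphi_G$ is injective.*
2. *Let $p$ be general. If $\partial_vf(p)=0$ for all $f\in I_p$, then $v\in kp$. If this holds for all $f\in I$, then $v=0$.*
3. *A given nonzero $G\in T(F)$ does not lie in $T_{\{p\}}(F)$ for general $p$.*

*Proof.* Part 1 holds because $\mathfrak a$ has no generator of degree $2s+2$. So $I$ defines a finite morphism, which is generically immersive. With Euler's formula this gives part 2.

If part 3 failed, then $f\varphi_G(f')=f'\varphi_G(f)$ for all $f,f'\in I$. Thus $\varphi_G$ would be multiplication by a rational function of degree $-1$. As $I$ has no common factor, $\varphi_G=0$. ∎

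## 3. The degeneration

Let $s\ge1$. Write $S=R[x]$, where $R=k[y_1,\dots,y_N]$ and $N=n-1$. Identify $S_j$ with $R_{\le j}$ by setting $x=1$. Functionals on some graded pieces of $R$ are extended by zero to the others. For $w\in R_{\le s-1}$, let $\bar w$ be its component of degree $s-1$. Consider
$$F=F'+\lambda H+\varepsilon^{-1}E,\qquad F'\in R_{\le2s-1}^*,\quad H\in R_{2s}^*,\quad E\in R_{2s+1}^* .$$
Thus $F'$ is a form of degree $2s-1$ in $n$ variables, and $E$ is a form of degree $2s+1$ in $N$ variables. We assume that $E$ is compressed and that $F'(ww')$ is nondegenerate on $R_{\le s-1}$.

For $g\in R_s$ and $u\in R_{s+1}$, let $P(g)\in g+R_{\le s-1}$ and $\tilde u\in u+R_{\le s-1}$ be the unique elements that are $F$-orthogonal to $R_{\le s-1}$. This is the construction of [EK, Definition 3.1]. Then $I(F')=P(R_s)$, and
$$J(F):=\{a\in R_{\le s+1}:F(aR_{\le s-1})=0\}=I(F')\oplus\widetilde{R_{s+1}} .$$
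Put $W(g,g')=F(P(g)P(g'))$. None of these objects depends on $\varepsilon$. Their dependence on $\lambda$ is
$$W(g,g')=W_0(g,g')+\lambda H(gg'),\qquad \tilde u=\tilde u_0-\lambda w_u, \tag{1}$$
where $w_u\in R_{\le s-1}$ is defined by $F'(w_uw)=H(u\bar w)$ for $w\in R_{\le s-1}$.

Suppose that a subspace $U\subset R_{s+1}$ maps onto $R_{s-1}^*$ under $u\mapsto u\circ H$. Then (1) gives
$$\lim_{\lambda\to\infty}\big(I(F')\oplus\widetilde U\big)=J(F')\oplus\{\tilde u_0:u\in U,\ u\circ H=0\}. \tag{2}$$

**Lemma 3.1.** *For general $\varepsilon$, the form $F$ is compressed, and $I(F)$ is spanned by elements*
$$a_g=P(g)+\varepsilon\tilde h_g+O(\varepsilon^2)\quad(g\in R_s),\qquad b_f=\tilde f+O(\varepsilon)\quad(f\in I(E)),$$
*where $E(h_gg')=-W(g,g')$ for all $g'\in R_s$. In particular, $I(F)$ tends to $I_0=I(F')\oplus\widetilde{I(E)}$ as $\varepsilon\to0$.*

*Proof.* The element $P(g)+\tilde u$ lies in $I(F)$ if and only if it is orthogonal to every $P(g')$. This condition reads
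$$E(ug')+\varepsilon\big(W(g,g')+\beta(u,g')\big)=0,$$
with $\beta$ independent of $\varepsilon$. The form $E$ pairs a complement of $I(E)$ in $R_{s+1}$ perfectly with $R_s$. So we can solve for the component of $u$ in that complement. ∎

Write an unknown $G\in T(F)$ as $G^\flat+\varepsilon^{-1}G''$, where $G^\flat=G'+K$ and
$$G'\in R_{\le2s}^*,\qquad K\in R_{2s+1}^*,\qquad G''\in R_{2s+2}^* .$$
The components of degree $2s+2$ of $a_ga_{g'}$, $b_fb_{f'}$ and $a_gb_f$ are $O(\varepsilon^2)$, $ff'+O(\varepsilon)$ and $\varepsilon h_gf+O(\varepsilon^2)$. Hence the equations $G(a_ga_{g'})=\varepsilon G(b_fb_{f'})=G(a_gb_f)=0$ are regular at $\varepsilon=0$. There they become
$$G'\in T(F'),\qquad G''\in T(E),\qquad G^\flat(P(g)\tilde f)=W(g,\varphi_{G''}(f)). \tag{3}$$

For $G'\in T(F')$, define $\psi_{G'}:R_s\to R_{s-1}$ by $\psi_{G'}(g)=\overline{\varphi_{G'}(P(g))}$. This is $\varphi_{G'}$ modulo $x$. For $r=\sum g_j\otimes f_j\in\operatorname{Rel}(E)$, put
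$$\langle\psi,\varphi;r\rangle=\sum_j\big(\psi(g_j)f_j+g_j\varphi(f_j)\big)\in R_{2s}.$$

**Proposition 3.2.** *If $E$ satisfies (A), then $t(n,s)\le1+\dim\Sigma$, where*
$$\Sigma=\{(G',G'')\in T(F')\oplus T(E):H\langle\psi_{G'},\varphi_{G''};r\rangle=0\text{ for all }r\in\operatorname{Rel}(E)\}.$$

*Proof.* For each $\lambda$, the solution space of (3) has dimension at least $t(n,s)$. We have
$$G'(P(g)w_f)=F'\big(\varphi_{G'}(P(g))\,w_f\big)=H(\psi_{G'}(g)f).$$
Substitute (1) in (3), replace $K$ by $\lambda K$, divide by $\lambda$, and let $\lambda\to\infty$. The last equation of (3) becomes
$$K(gf)=H\big(\psi_{G'}(g)f+g\varphi_{G''}(f)\big).$$
It is solvable for $K$ exactly when $(G',G'')\in\Sigma$. By (A), $K$ is then unique up to a multiple of $E$. ∎

The space $\Sigma$ contains the pairs $(F'^v,E^v)$ for $v\in k^N$.

We will choose $H=\sum_{q\in\Gamma}\lambda_q\operatorname{ev}_q$ with all $\lambda_q\ne0$. For such $H$, the definitions give two facts.

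- **(H1)** If all $g_j$ vanish on $\Gamma$, then $H\langle\psi,\varphi;r\rangle$ does not depend on $\varphi$.
- **(H2)** $H\langle0,\varphi;r\rangle=\sum_q\lambda_q\,\varphi(\rho_\Gamma(r)_q)(q)$. So if $\rho_\Gamma$ is onto, then $(0,G'')\in\Sigma$ if and only if $G''\in T_\Gamma(E)$.

## 4. Ternary forms

Here $N=3$, $E$ is general of degree $2s+1\ge3$, and $I=I(E)$. Put $\delta=0$ for $s$ odd and $\delta=1$ for $s$ even.

By [BE, Di], $\operatorname{Ann}(E)$ is generated by the submaximal Pfaffians of a general skew matrix
$$\Phi=Q\quad(s\text{ odd}),\qquad \Phi=\begin{pmatrix}Q&l\\-l^T&0\end{pmatrix}\quad(s\text{ even}).$$
Here $Q$ has size $s+2$ and quadratic entries, and $l=(0,\dots,0,y_1,y_2,y_3)^T$. Set $l=0$ when $s$ is odd.

The signed Pfaffians are a basis $\mathbf f=(f_1,\dots,f_{s+2})^T$ of $I$, together with a form $f_0$ of degree $s+2$ when $s$ is even. They satisfy $Q\mathbf f+lf_0=0$ and $l^T\mathbf f=0$. For even $s$, each $y_if_0$ therefore lies in the ideal $(I)$. So (A) holds for both parities.

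We also use the fact that every first-order deformation of a Gorenstein ideal of codimension three comes from deforming its skew matrix ([Kl]; see [Ha, §9]).

**Lemma 4.1.** *Let $\Gamma\subset\mathbb P^2$ be general.*

1. *$\dim T(E)=3\binom{s+2}2$. The evaluation map $T(E)\to\bigoplus_{q\in\Gamma}I_q^*$ is onto if $|\Gamma|\le s+2$.*
2. *If $|\Gamma|=s+2+j$ with $0\le j\le s$, then $\dim T_\Gamma(E)\le\binom{s+2-j}2+\delta j$.*
3. *If $|\Gamma|\ge2s+3+\delta$, then $T_\Gamma(E)=0$.*
4. *If $|\Gamma|\ge2s+1+\delta$ and every $\varphi_G(f)$ vanishes on $\Gamma$, then $G=0$.*

*Proof.* By semicontinuity we may choose $\Gamma$ specially. Write $\varphi$ for the vector $(\varphi_G(f_j))_j$. The condition defining $T_\Gamma$ is $\varphi(q)\in k\,\mathbf f(q)$ for $q\in\Gamma$.

Let $L=\{z=0\}$ be a general line. As $z\circ E$ has nondegenerate middle catalecticant, $I$ restricts isomorphically onto the binary forms of degree $s+1$ on $L$. So any $s+2$ points of $L$ give independent vectors $\mathbf f(q)$. This implies:

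> $(*)$ If a vector $\chi$ of forms of degree $e\le s$ satisfies $\chi(q)\in k\,\mathbf f(q)$ at $e+2$ points of $L$, then $\chi|_L=0$.

Indeed, these $e+2$ values of $\chi$ satisfy a linear relation with all coefficients nonzero, so they all vanish.

Suppose $\varphi|_L=0$. Deforming $\Phi$ in degree $-1$ gives a skew matrix $M$ of linear forms. For $s$ odd it satisfies $Q\varphi+M\mathbf f=0$. For $s$ even there are also a constant vector $c$ and a form $\varphi_0\in R_{s+1}$ with
$$Q\varphi+l\varphi_0+M\mathbf f+cf_0=0,\qquad l^T\varphi+c^T\mathbf f=0.$$
Restricting the second equation to $L$ gives $c=0$. Choose a constant vector $a$ with $a^T\mathbf f=\varphi_0$ on $L$. Replace $M$ by $M+la^T-al^T$ and $\varphi_0$ by $\varphi_0-a^T\mathbf f$. The equations persist.

For both parities we now have $M\mathbf f=0$ on $L$. For distinct $q,q'\in L$, the linear form $\mathbf f(q)^TM\,\mathbf f(q')$ vanishes at $q$ and $q'$, hence on $L$. So $M=zM_0$ with $M_0$ constant and skew. The matrix $M_0$ determines $\varphi$, because $\ker\Phi$ is generated by the vector of Pfaffians.

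By $(*)$, the space $T_\Gamma(E)$ for $s+2$ points of $L$ thus has dimension at most $\binom{s+2}2$. These points impose at most $(s+2)(s+1)$ conditions, whereas
$$\dim T(E)\ge\tbinom{2s+4}2-\tbinom{s+3}2=3\tbinom{s+2}2.$$
Equality must hold throughout, which proves part 1.

At a point $q\notin L$, the condition $\varphi(q)\in k\,\mathbf f(q)$ gives $M_0\mathbf f(q)\in k\,l(q)$. Imposing this at $j$ general points proves part 2.

Let $L'$ be a second general line. For part 3, put $s+2$ points on $L$ and $s+1$ on $L'$, and apply $(*)$ to $\varphi$ and then to $\varphi/z$. For part 4, put $s+1$ points on $L$ and $s$ on $L'$. In both cases $\varphi$ vanishes on $L\cup L'$. So the image of $M_0$ lies in the span of $l(L')$, which has dimension $2\delta$. Such skew matrices form a space of dimension $\delta$. A further $\delta$ general points eliminate it, by Lemma 2.2. ∎

**Lemma 4.2.** *Let $\Gamma$ be general. If $|\Gamma|\le\binom{s-\delta}2$, then $\rho_\Gamma$ is onto. If $s$ is even and $|\Gamma|\le\binom s2$, then $\rho_\Gamma$ has rank at least $s|\Gamma|$.*

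*Proof.* For $s$ odd, the rows of $Q$ are quadratic syzygies whose values at $q$ span $I_q$. Multiply them by $R_{s-2}$, on which $\Gamma$ imposes independent conditions.

For $s$ even, use the cubic syzygies $w^TQ$, where $w$ is a vector of linear forms with $w^Tl=0$. The values $w(q)$ span $l(q)^\perp$, and $Q(q)$ is invertible. So these syzygies span $I_q$, and we multiply them by $R_{s-3}$.

Finally, for $s$ even, $s$ rows of $\Phi$ end in zero. They are syzygies of degree at most $2$, independent at a general point. This gives the last claim. ∎

## 5. Generators and interpolation in more variables

**Lemma 5.1.** *For $n\ge4$, $s\ge1$ and general $F$, the ideal $\mathfrak a$ is generated by $I$. In particular, (A) holds.*

*Proof.* A functional $K\in S_{s+2}^*$ kills $S_1I$ if and only if $x_i\circ K=v_i\circ F$ for some $v_i\in S_s$. Hence $\mathfrak a_{s+2}/S_1I$ is dual to
$$V(I)=\{v\in S_s^n:x_iv_j-x_jv_i\in I\text{ for all }i,j\}\big/\{(x_iw)_i:w\in S_{s-1}\}.$$
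The case $s=1$ is known, since the apolar algebra of a general cubic in $n\ge3$ variables is Koszul [CRV, Theorem 6.3]. For $s\ge2$ we use induction on $n$ and $s$. It suffices to show $V(I_0)=0$ for general $F',H,E$ and $\lambda=1$.

Take $(v_0,v_1,\dots,v_N)\in V(I_0)$, where $v_0$ corresponds to $x$, and normalize it so that $v_0\in R_s$. The top components of $v_i-y_iv_0\in I_0$ give $y_iv_0\in I(E)$, so $v_0=0$. Therefore $v_i=P(g_i)$ with $g_i\in R_s$, and $g$ defines a class in $V(I(E))$.

Suppose this class is zero, so $g_i=y_iw$ with $w\in R_{s-1}$. Then $(w,(y_iw-P(y_iw))_i)$ represents a class in $V(I(F'))=0$. Hence $w=0$ and $v=0$.

A nonzero class requires $N=3$ and $s$ even, and then $\dim V(I(E))=1$. After scaling, $g_i=g_i^*+y_iw$ for a fixed $g^*$. Put $m_{ij}=y_ig_j^*-y_jg_i^*$. These forms satisfy the Koszul relation and are not all zero, so they are not all proportional. Thus $U=\sum m_{ij}R_{s-1}$ has dimension greater than $\dim R_{s-1}$.

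The equations $F((y_iv_j-y_jv_i)R_{s-1})=0$ express $H|_U$ as an affine function of $w\in R_{s-1}$. This function depends only on $F'$ and $E$. So the equations have no solution for general $H$. ∎

**Lemma 5.2.** *Let $E$ be general of degree $2s+1$ in $N$ variables, and let $\Gamma$ be general. Then $\rho_\Gamma$ is onto in each of these cases:*

1. *$N=4$, $s\ge3$ and $|\Gamma|=4(s-1)$;*
2. *$N\ge5$, $s\ge2$ and $|\Gamma|=2$.*

*Proof.* We may specialize $\Gamma$. In case 1, take general points on a smooth intersection of two quadrics $g_1,g_2$. In case 2, let $g_1,g_2$ be independent linear forms vanishing on $\Gamma$. In both cases $\Gamma$ imposes independent conditions in degree $s-1$. So $\mathfrak c=\mathfrak c_\Gamma$ has generators of degree at most $s$ and syzygies of degree at most $s+1$.

Let $B=R/\operatorname{Ann}(E)$. By Lemma 5.1 and the snake lemma,
$$\operatorname{coker}\rho_\Gamma=(\mathfrak c\cap\operatorname{Ann}E)_{2s+1}/\mathfrak c_sI(E)=\operatorname{Tor}_1(R/\mathfrak c,B)_{2s+1}.$$
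By Gorenstein duality, this is dual to $\operatorname{Ext}^1(R/\mathfrak c,B)_0=\operatorname{Hom}(\mathfrak c,B)_0/k$. The last space involves only $B_{\le s+1}$, and its dimension is upper semicontinuous on compressed forms.

Specialize to $E=\sum_{q\in Y}\operatorname{ev}_q$, where $Y$ consists of $\dim R_s$ general points. Then $B$ agrees with $R/\mathfrak c_Y$ up to degree $s+1$. Let $\theta:\mathfrak c\to R/\mathfrak c_Y$ have degree $0$, and put $j=\deg g_1$.

The form $g_1\theta(g_2)-g_2\theta(g_1)$ vanishes on $Y$. It lies in $(g_1,g_2)_{2j}$, which has dimension $2\dim R_j-1\le|Y|$. So it is zero, and $\theta(g_1)=cg_1$ with $c\in k$. As $g_1$ is a nonzerodivisor modulo $\mathfrak c_Y$, the map $\theta$ is multiplication by $c$. ∎

## 6. Four variables

In this section $n=4$, and $e(s)=t(4,s)-4$. We first bound $e(6)$, and then show that $e(s)$ decreases to zero.

**Lemma 6.1.** $e(6)\le95$.

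*Proof.* Clearly $e(0)=0$. Proposition 3.2 gives $e(s)\le e(s-1)+1+\kappa_s$, where $\kappa_s=\dim\{G'':(0,G'')\in\Sigma\}$. Take $H$ supported on a general set $\Gamma$. Then (H2) and Lemmas 4.1 and 4.2 give the following bounds.

| $s$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| size of $\Gamma$ | 0 | 0 | 3 | 6 | 10 | 10 |
| $\kappa_s\le$ | $9$ | $18$ | $30-12$ | $45-24$ | $\binom42$ | $\binom62+2$ |

These bounds sum to $89$, and $89+6=95$. ∎

Let $\nu(s)$ be the dimension of $\{G\in T(F):\varphi_G\equiv0\bmod x\}$ for general $F$ of degree $2s+1$.

**Lemma 6.2.** *Always $\nu(s)\le1$. If $s\ge1$ and $e(s)\le1$, then $\nu(s)=0$.*

*Proof.* Such a $G$ kills $I(F)J(F)$. We show by induction that this product has codimension at most $1$. This is clear for $s=0$.

For $s\ge1$, replace $I(F)$ by $I_0$. Since $I(E)R_{s+1}=R_{2s+2}$, it suffices to bound the codimension of $I(F')J(F)$ in $R_{\le2s+1}$. Apply (2) with $U=R_{s+1}$. In the limit, the product contains $I(F')J(F')$, which has codimension at most $1$ in $R_{\le2s}$. Its top components span $R_s\operatorname{Ann}(H)_{s+1}$. This is all of $R_{2s+1}$, because $\operatorname{Ann}(H)$ is generated in degree $s+1$ for general $H$ [EK, Proposition 2.7].

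Now suppose $e(s)\le1$ and $\nu(s)=1$. Fix a general $F$ and vary the linear form $x$. Each general $x$ gives $G_x\neq0$ with $\varphi_{G_x}\equiv0\bmod x$. By Lemma 2.2(2), $G_x$ is not trivial. So we may normalize $G_x=G^*+F^{v(x)}$ with $G^*$ fixed.

For general $x$ and $x'$, the forms $\partial_{v(x)-v(x')}I$ vanish on the line $x=x'=0$. Hence $v(x)=v(x')$. Then $\varphi_{G_x}$ is divisible by every general linear form, so it is zero. This is a contradiction. ∎

Let $D\subset\operatorname{Hom}(R_s,R_{s-1})$ be the three-dimensional space of derivatives $\partial_v$. Let $\mathfrak m_p$ be the ideal of $p\in\mathbb P^2$. A *block* is a triple $(c,p,p')$ consisting of a smooth conic $c$ and two distinct points on it. It imposes on $\psi\in\operatorname{Hom}(R_s,R_{s-1})$ the conditions
$$\psi(cm)(p)=\psi(cm)(p')=0\qquad\text{for all }m\in(\mathfrak m_p\cap\mathfrak m_{p'})_{s-2}. \tag{4}$$

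**Lemma 6.3.** *Let $s\ge7$, and let $\Psi\subset\operatorname{Hom}(R_s,R_{s-1})$ be a subspace with $\Psi\cap D=0$. A general block imposes at least $\min(2,\dim\Psi)$ independent conditions on $\Psi$.*

*Proof.* Assume $\Psi\ne0$, and define $\alpha_p(g)\in\Psi^*$ by $\psi\mapsto\psi(g)(p)$.

Suppose $\psi(g)(p)=0$ for all $p$ and all $g\in(\mathfrak m_p^2)_s$. Then $\psi(g)(p)=\partial_{v(p)}g(p)$, where $v$ is regular on $k^3\setminus0$ and homogeneous of degree $0$. So $v$ is constant and $\psi\in D$. It follows that $\Psi^*$ is spanned by the vectors $\alpha_p(cc'm_1)$, with $p$, $c,c'\in(\mathfrak m_p)_2$ and $m_1\in R_{s-4}$ general. In particular, these vectors are nonzero.

For general $c$ and $p\in c$, consider the nonzero map $\beta:m\mapsto\alpha_p(cm)$ on $(\mathfrak m_p)_{s-2}$. The hyperplanes $\{m(p')=0\}$, $p'\in c$, intersect in codimension greater than $2$. So the restriction of $\beta$ to a general one has rank at least $\min(2,\operatorname{rank}\beta)$.

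If the lemma fails, then $\dim\Psi\ge2$, the map $\beta$ has rank $1$, and its image $\Lambda_c$ does not depend on the general point $p\in c$. For general conics $c,c'$ meeting at $p$, the vector $\alpha_p(cc'm_1)$ lies in both $\Lambda_c$ and $\Lambda_{c'}$. So $\Lambda_c$ is constant, and it contains a spanning set of $\Psi^*$. This is a contradiction. ∎

For $s\ge7$, put
$$k_s=\min\Big(s+1-3\delta,\ \tbinom s2-2s-3-\delta\Big).$$

**Proposition 6.4.** *Let $s\ge7$, $\Psi\cap D=0$ and $\dim\Psi\le k_s$. For general $E$ and $H$, the only pair $(\psi,G'')\in\Psi\oplus T(E)$ with $H\langle\psi,\varphi_{G''};r\rangle=0$ for all $r\in\operatorname{Rel}(E)$ is zero.*

*Proof.* Take $H=\sum_{q\in\Gamma}\lambda_q\operatorname{ev}_q$, with general weights and with $\Gamma$ general of size $2s+3+\delta\le\binom{s-\delta}2$. If $\psi=0$, then $G''=0$ by (H2), Lemma 4.2 and Lemma 4.1(3). It remains to force $\psi=0$.

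Put $\tau=s+2-3\delta$, an odd number. The first $\tau$ rows of $Q$ are syzygies of $\mathbf f$. By (H1), $\psi$ satisfies
$$\sum_{q\in\Gamma}\lambda_q\sum_j\psi(mQ_{ij})(q)\,f_j(q)=0\qquad\big(i\le\tau,\ m\in(\mathfrak c_\Gamma)_{s-2}\big). \tag{5}$$
As the $f_j$ are Pfaffians, these equations are polynomial in $\Phi$ and the weights. So it suffices to find one $\Phi$ and one set of weights for which (5) forces $\psi=0$.

Choose $(\tau-1)/2$ general blocks $(c_b,p_{2b-1},p_{2b})$, and complete the points $p_j$ to a general set $\Gamma$. By Lemma 6.3, the conditions (4) of these blocks together force $\psi=0$.

Nothing is lost by requiring (4) only for $m\in(\mathfrak c_\Gamma)_{s-2}$. To see this, fix a block $(c,p,p')$. The functionals $m\mapsto\psi(cm)(p)$, $\psi\in\Psi$, span a space of dimension at most $k_s$ in $(\mathfrak m_p\cap\mathfrak m_{p'})_{s-2}^*$. The other $|\Gamma|-2$ points are general with respect to this block, and $k_s+|\Gamma|\le\binom s2$. So the span of their evaluations meets that space only in $0$. The same applies to $p'$.

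Now define a skew $\tau\times\tau$ matrix. Its entries above the diagonal are $Q_{2b-1,2b}=c_b$, a general conic through $p_j$ in position $(j,\tau)$, and zero elsewhere. For $s$ odd, let $\Phi$ be this matrix. For $s$ even, let $\Phi$ be its direct sum with a general $4\times4$ block of the shape prescribed in §4.

At $p_j$, the $j$th column of $\Phi$ vanishes and the Pfaffian omitting $j$ does not. So $\mathbf f(p_j)$ is a nonzero multiple of the $j$th unit vector. Give the $p_j$ weight $1$ and the other points weight $0$. Rows $2b-1$ and $2b$ of (5) are then exactly the conditions (4) of the $b$th block, for $m\in(\mathfrak c_\Gamma)_{s-2}$. Hence $\psi=0$. ∎

**Proof of the Theorem for $n=4$.** Let $s\ge7$ and let $F'$ be general. The image of $G'\mapsto\psi_{G'}$ contains $D$ and has dimension $4+e(s-1)-\nu(s-1)$. So $T(F')$ has a subspace $T_1$ of dimension $\min(k_s,\ e(s-1)+1-\nu(s-1))$ that maps injectively modulo $D$.

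By Proposition 6.4, $\Sigma$ meets $T_1\oplus T(E)$ only in $0$. Proposition 3.2 now gives
$$e(s)\le\max\big(e(s-1)+1-k_s,\ \nu(s-1)\big). \tag{6}$$
Starting from $e(6)\le95$ and using $\nu\le1$, we obtain:

| $s$ | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 |
|---|---|---|---|---|---|---|---|---|---|---|
| $k_s$ | 4 | 6 | 10 | 8 | 12 | 10 | 14 | 12 | 16 | 14 |
| $e(s)\le$ | 92 | 87 | 78 | 71 | 60 | 51 | 38 | 27 | 12 | 1 |

By (6) and Lemma 6.2, $e(s-1)\le1$ implies $e(s)=0$ whenever $s\ge7$. Hence $e(s)=0$ for $s\ge17$, that is, for $d\ge35$. The same implication gives the step from $d$ to $d+2$. Lemma 2.1 finishes the proof. ∎

## 7. Five or more variables

For small $s$, a form in four variables has nontrivial tangents. To pass to five variables, we show that a few points detect them.

**Lemma 7.1.** *Let $n=4$, and let $F$ and $\Gamma$ be general. Put $\gamma_1=5$ and $\gamma_s=2s+2+\delta$ for $s\ge2$. If $|\Gamma|\ge\gamma_s$, then $T_\Gamma(F)=0$.*

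*Proof.* Let $s=1$, so $\dim I=6$. The five functionals $\varphi_G(\cdot)(p)$ are multiples of five independent evaluations. Since $\varphi_G$ takes linear forms as values, these functionals satisfy a linear relation with all coefficients nonzero. So they vanish, and $G=0$.

Let $s\ge2$. Take a general $\Gamma$ in the chart $x=1$, of size $2s+1+\delta\ge\gamma_{s-1}$. By Lemma 2.2(3), it suffices to show that $\dim T_\Gamma(F)\le1$.

Use the degeneration of §3, with $F',H,E$ general and $\lambda=1$. For $p\in\Gamma$, define $u_p'\in R_{\le s-1}$ and $g_p\in R_s$ by
$$F'(u'_pw)=w(p)\quad(w\in R_{\le s-1}),\qquad W(g_p,g)=P(g)(p)\quad(g\in R_s).$$
Then $u_p=u_p'+P(g_p)$ satisfies $F(u_pw)=w(p)$ on $R_{\le s}$, so $G(au_p)=\varphi_G(a)(p)$. Thus $G\in T_\Gamma(F)$ means that there are scalars $c_p$ with $G(au_p)=c_pa(p)$ for all $a\in I(F)$. Treat the $c_p$ as further unknowns. At $\varepsilon=0$ the system consists of (3) and
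$$G^\flat(au_p)=c_pa(p)\qquad(a\in I_0).$$

Taking $a\in I(F')$ gives $G'\in T_\Gamma(F')$. By induction $G'=0$, and then all $c_p=0$. Taking $a=\tilde f$ and using (3) gives
$$0=G^\flat(\tilde fP(g_p))=W(g_p,\varphi_{G''}(f))=P(\varphi_{G''}(f))(p).$$
If $p$ tends to infinity in the direction $q\in\mathbb P^2$, this condition, rescaled, tends to $\varphi_{G''}(f)(q)=0$. So Lemma 4.1(4) gives $G''=0$ for general $\Gamma$. Finally, $K\in kE$ by (3) and (A). ∎

**Proposition 7.2.** *Let $s\ge2$ and $t(n,s-1)=n$. Suppose that either $n=5$ and $s\ge3$, or $n\ge6$ and $t(n-1,s)=n-1$. Then $t(n,s)=n$.*

*Proof.* Take $E$ general. Let $\Gamma\subset\mathbb P^{N-1}$ be general, of size $4(s-1)$ if $n=5$ and of size $2$ if $n\ge6$. By Lemma 5.2, $\rho_\Gamma$ is onto.

Also $T_\Gamma(E)=0$. For $n=5$ this is Lemma 7.1, since $4(s-1)\ge\gamma_s$. For $n\ge6$ it follows from Lemma 2.2(2), because $T(E)$ consists of trivial elements.

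Let $H$ be supported on $\Gamma$ with general weights. By Proposition 3.2, it suffices to show that $\Sigma$ consists of the pairs $(F'^v,E^v)$, $v\in k^N$. After subtracting such a pair, an element of $\Sigma$ has $G'=c\,F'(\partial_x\,\cdot)$. Then $\psi_{G'}=c\pi$, where $\pi(g)$ is the component of degree $s-1$ of $P(g)$. By (H2), it is enough to prove $c=0$.

There is a nonzero linear syzygy $\sum l_j\otimes f_j$ of $I(E)$. Indeed, let $r_i$ be the number of monomials of degree $i$ in $N-1$ variables. Then $\dim I(E)=r_{s+1}$, while
$$\dim\operatorname{Ann}(E)_{s+2}=r_s+r_{s+1}+r_{s+2}<(2+N/2)\,r_{s+1}\le Nr_{s+1}.$$
Choose a nonzero $m\in(\mathfrak c_\Gamma)_{s-1}$. By (H1), the relation $\sum ml_j\otimes f_j$ gives
$$c\sum_{q\in\Gamma}\lambda_q\theta_q=0,\qquad\text{where }\theta_q=\sum_j\pi(ml_j)(q)\,f_j(q).$$

We show that $\theta_q\ne0$ for general $F'$. For $p\in k^N$, define $z_p\in R_{\le s-1}$ by $F'(z_pw)=\bar w(p)$. Add to $F'$ the evaluation at $p$ on $R_{2s-1}$. This changes $P(g)$ by $-g(p)z_p$, so it changes $\theta_q$ by
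$$-\,m(p)\cdot\bar z_p(q)\cdot\sum_jl_j(p)f_j(q).$$
Here $\bar z_p(q)=\bar z_q(p)$. Also $\bar z_q\neq0$, because a general $F'$ is nondegenerate on $R_{\le s-2}$. So all three factors are nonzero for general $p$. Hence $\theta_q$ is not identically zero as a function of $F'$, and $c=0$. ∎

Two base cases remain.

**Proposition 7.3.** $t(5,2)=5$.

*Proof.* Let $S$ be the coordinate ring of the space of binary quartics $f(X,Y)$. Write $V_m$ for the irreducible $SL_2$-module of dimension $m+1$. Let $S$ act by differentiation on $k[a_0,\dots,a_4]$, and take the invariant $F=ij$, where
$$i=a_0a_4-4a_1a_3+3a_2^2,\qquad j=a_0a_2a_4+2a_1a_2a_3-a_2^3-a_0a_3^2-a_1^2a_4.$$

*$F$ is compressed.* We have $S_2=V_8\oplus V_4\oplus V_0$. The coefficients of $(a_0^2a_4,\ a_1^2a_2)$ in $\partial_2\partial_4F$ and $\partial_3^2F$ are $(2,-6)$ and $(-2,-16)$. So $\mathfrak a_2$ has no vector of weight $4$, and it contains neither $V_8$ nor $V_4$. It does not contain $V_0$, since no nonzero multiple of $i$ is harmonic.

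Let $C$ be the sextic covariant of $f$, the Jacobian of $f$ and its Hessian. The coefficients of $f^3$ and $C$ span $V_{12}\oplus V_6\subset S_3$. By Schur's lemma this space lies in $I$. Both have dimension $20$, so they are equal.

*The map $\operatorname{Sym}^2I\to S_6$.* Both sides have dimension $210$. By the Clebsch–Gordan rule, the irreducible summands of the source map to the coefficient spaces of the transvectants
$$(f^3,f^3)_{2a}\ \ (0\le a\le6),\qquad (f^3,C)_b\ \ (0\le b\le6),\qquad (C,C)_{2c}\ \ (0\le c\le3).$$
Here $(u,v)_b=\sum_r(-1)^r\binom br\,\partial_X^{b-r}\partial_Y^ru\cdot\partial_X^r\partial_Y^{b-r}v$.

We claim that these covariants are linearly independent once $(C,C)_4$ is omitted. A relation among covariants of the same order has at most one term from each family. Substitute $f=X^2Y^2+\eta(X^4+Y^4)$. Up to a nonzero constant,
$$C=\eta(4\eta^2-1)C_0,\qquad C_0=X^5Y-XY^5.$$
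It suffices to show that the three families vanish at $\eta=0$ to orders exactly $0$, $1$ and $2$.

- The coefficient of $(X^6Y^6,X^6Y^6)_{2a}$ is $(2a)!\sum_r(-1)^ru_ru_{2a-r}$, where $u_r=r!\binom6r^2$. For $a=0,\dots,6$ the sums are $1$, $-396$, $40500$, $-1209600$, $9072000$, $-10886400$, $518400$.
- For $1\le b\le6$, the coefficient of $(X^6Y^6,X^5Y)_b$ is a nonzero multiple of $(7-b)(6-b)-6b$. This takes the values $24,8,-6,-18,-28,-36$. The term $XY^5$ contributes a different monomial, and the case $b=0$ is clear.
- The transvectants $(C_0,C_0)_{2c}$ for $c=0,1,3$ are, up to nonzero constants, the square of $C_0$, its Hessian, and $(X^5Y,XY^5)_6$. All three are nonzero.

So the kernel lies in a single summand $V_4$. Hence $\dim I^2\ge205$ and $\dim T(F)\le5$. ∎

**Proposition 7.4.** *If $t(6,2)=6$, then $t(7,2)=7$.*

*Proof.* Here $R$ has six variables.

*Step 1. For general $C_1,C_2\in R_3^*$ and $H_0\in R_2^*$, the space $V=I(C_1)\cap I(C_2)$ has dimension $9$, and $V\cdot\ker H_0=R_4$.*

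Specialize to general cubics supported on the four monomials with index sets $123$, $145$, $246$, $356$. Then $V$ is spanned by the six squares and by $y_1y_6$, $y_2y_5$, $y_3y_4$. So $V$ has the minimal possible dimension $9$, and $VR_2=R_4$.

If $K$ kills $V\cdot\ker H_0$, then $b\circ K=\mu(b)H_0$ for some $\mu\in V^*$. The identity $y_6\cdot y_1^2=y_1\cdot y_1y_6$ and the nondegeneracy of $H_0$ give $\mu(y_1^2)=\mu(y_1y_6)=0$. By symmetry $\mu=0$, so $K=0$.

*Step 2. A general cubic $F'$ in seven variables satisfies $I(F')J(F')=R_{\le4}$.*

Apply Lemma 3.1 to $\operatorname{ev}_0+H_0+\varepsilon^{-1}C_1$. The two spaces tend to
$$R_1\oplus\{f-H_0(f):f\in I(C_1)\}\qquad\text{and}\qquad R_1\oplus\{u-H_0(u):u\in R_2\}.$$
Their product contains $R_2$ and $R_1\ker H_0=R_3$, and hence $R_1$. It contains $R_4$ by Step 1, and hence also the constants.

*Step 3. For general $E\in R_5^*$ and $H\in R_4^*$, the map $I(E)\to R_1^*$, $f\mapsto f\circ H$, is onto, and its kernel $B$ satisfies $\operatorname{codim}R_2B\le1$.*

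Degenerate $E$ as in Lemma 3.1 with respect to the variable $z=y_6$. Take $z^2\circ E=C_1$, and let the top part be a general quintic $E_1$ in five variables. Choose $H$ with $z\circ H=C_2$.

On $zI(C_1)$ the map has kernel $zV$ and rank $15-9=6$, so it is onto. Hence the limit of $B$ contains $zV$ and maps onto $I(E_1)$ modulo $z$. Its product with $R_2$ contains $zR_4$, and modulo $z$ it has codimension $1$ by (A).

*Step 4.* Take $n=7$ and $s=2$ in §3. The top components of $I_0^2$ span $I(E)^2$, which has codimension $6$ in $R_6$. By (2) with $U=I(E)$, together with Steps 2 and 3, the product $I(F')I_0$ has codimension at most $1$ in $R_{\le5}$ for general $\lambda$. So $t(7,2)\le7$. ∎

**Proof of the Theorem for $n\ge5$.** Szafarczyk's theorem [Sz] states that $t(n,1)=n$ for $n=6$ and for $n\ge8$.

We first obtain $t(n,2)=n$ for all $n\ge5$ by induction on $n$. Use Proposition 7.3 for $n=5$, Proposition 7.4 for $n=7$, and Proposition 7.2 otherwise. Proposition 7.2 then gives $t(n,s)=n$ for all $n\ge5$ and $s\ge3$, by induction on $n+s$. Apply Lemma 2.1. ∎

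**Proof of the Corollary.** This deduction is standard [IK, Sz]. The algebra $A$ has length $\ell$. By the Theorem, its tangent space has dimension
$$\dim\mathfrak a/\mathfrak a^2=\tbinom{n+d}{n}+n-\ell.$$
A functional on $S_{\le d}$ with compressed top component defines a local Gorenstein algebra of length $\ell$ [Ia]. The functionals defining a given ideal form an open subset of an $\ell$-dimensional space. Translating these algebras therefore gives an irreducible family through $A$ whose dimension equals that of the tangent space. Its closure is an elementary component, smooth at $A$. ∎
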